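\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Five random numbers prevent infinite stretching\\ of a passive vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A passive vector field in $\R^3$ is advected by a time-dependent, divergence-free velocity of class $C^\alpha$, to which a spatially uniform noise is added. White noise is known to prevent infinite stretching. We determine how much randomness this effect requires. There are five fixed time profiles such that, for every H\"older continuous velocity, almost every linear combination of them prevents blow-up. No four profiles have this property. More precisely, the exceptional coefficients form a set of Hausdorff dimension at most $5-2\alpha$, and no choice of profiles gives a better bound. A version of the result for Brownian profiles contains the white noise theorem, and another version applies to noise which is a continuous function of time.
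\end{abstract}

\section{Introduction}

We study, on $[0,1]\times\R^3$, the vector advection equation
\begin{equation}\label{eq}
dB+\big((v\cdot\nabla)B-(B\cdot\nabla)v\big)\,dt+\sum_{k=1}^3\partial_kB\,dw^k=0,\qquad \operatorname{div}B=0 .
\end{equation}
The unknown $B$ may be thought of as a magnetic field carried by a fluid with velocity $v+\dot w$. The field $v$ belongs to the space $\mathcal V^\alpha$ of divergence-free elements of $C([0,1];C_b^\alpha(\R^3;\R^3))$, where $\alpha\in(0,1)$. The noise is described by a continuous path $w:[0,1]\to\R^3$ with $w_0=0$. We say that $w$ \emph{prevents blow-up} for $v$ if, for every continuous divergence-free $B_0$, equation (\ref{eq}) has exactly one weak solution (Definition \ref{defsol}) and this solution is continuous on $[0,1]\times\R^3$.

Flandoli, Maurelli and Neklyudov \cite{FMN} showed that $B$ can become infinite when $w=0$, and that it remains continuous almost surely when $w=\sigma W$, with $W$ a Brownian motion and $\sigma\ne0$. Some randomness is indispensable here. No single path works for all velocities, because its effect is undone by replacing $v(t,x)$ with $v(t,x-w_t)$. The purpose of this paper is to find out how much randomness is needed.

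We replace white noise by a noise which depends on $m$ real numbers only:
\[
w_t=\phi_t\xi=\sum_{j=1}^m\xi_j\phi^j_t,\qquad \xi\in\R^m .
\]
The \emph{profiles} $\phi^j$ are the columns of a continuous function $\phi:[0,1]\to\R^{3\times m}$ with $\phi_0=0$. They are fixed first, and $v$ may depend on them in any way. Let $\mathcal E(v,\phi)$ be the set of $\xi\in\R^m$ such that $\phi\xi$ does not prevent blow-up for $v$, and let $\dim$ denote Hausdorff dimension.

\begin{theorem}\label{main}
Let $m\ge1$.

i) For every $\phi$ and every $\alpha\in(0,1)$ there is $v\in\mathcal V^\alpha$ such that
\[
\dim\mathcal E(v,\phi)\ge\min\{m,\,5-2\alpha\}.
\]
If $m<5-2\alpha$, one can choose $v$ so that almost every $\xi$ belongs to $\mathcal E(v,\phi)$.

ii) There is a H\"older continuous $\phi$ such that, for all $\alpha\in(0,1)$ and all $v\in\mathcal V^\alpha$,
\[
\dim\mathcal E(v,\phi)\le 5-2\alpha .
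\]
\end{theorem}

Take for instance independent standard Gaussian variables $\xi_j$. Three of them do not suffice for any class $\mathcal V^\alpha$. Four suffice if $\alpha>1/2$ and do not if $\alpha<1/2$. Five suffice in the whole range $\alpha>0$ of \cite{FMN}. The obstruction in (i) does not come from the linear dependence on $\xi$: it holds for every random path carried by a set of box dimension less than $5-2\alpha$ (Proposition \ref{blowup}).

Part (ii) is the case $H=1/m$ of a result in which the regularity of the profiles is prescribed. We say that a continuous centred Gaussian process $\gamma$, with $\gamma_0=0$, has \emph{index} $H\in(0,1]$ if for every $\epsilon>0$ there are $c_\epsilon,C_\epsilon>0$ such that, for $0\le s<t\le1$,
\begin{equation}\label{index}
E|\gamma_t-\gamma_s|^2\le C_\epsilon(t-s)^{2H-\epsilon},\qquad
\operatorname{Var}(\gamma_t\mid\gamma_r,\ r\le s)\ge c_\epsilon(t-s)^{2H+\epsilon}.
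\end{equation}
Fractional Brownian motion with Hurst parameter $H<1$ has index $H$. There are processes of index $1$ with $C^1$ paths (Remark \ref{indexone}).

\begin{theorem}\label{general}
Let $1/m\le H\le1$, and let the entries of $\phi$ be independent copies of a Gaussian process of index $H$. With probability one, simultaneously for all $\alpha\in(0,1)$ and all $v\in\mathcal V^\alpha$,
\[
\dim\mathcal E(v,\phi)\le 3+2mH(1-\alpha).
\]
In particular $\mathcal E(v,\phi)$ is Lebesgue negligible if $\alpha>1-\frac{m-3}{2mH}$.
\end{theorem}

This contains the white noise theorem of \cite{FMN}. Take Brownian profiles and $m>4/\alpha$, so that $\dim\mathcal E(v,\phi)<m-1$. If $\xi$ is uniform on the sphere of radius $|\sigma|$ and independent of $\phi$, then $\phi\xi$ is $\sigma$ times a Brownian motion, and it prevents blow-up almost surely. It does so even when $v$ depends on the whole path of $\phi$. The authors of \cite{FMN} also asked about fluctuations which are not white. The case $H=1$ gives a noise $\dot w$ which is continuous in time, depends on $m$ random numbers, and prevents blow-up for $\alpha>\frac12+\frac3{2m}$.

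Two points are left open. We do not decide whether $\mathcal E(v,\phi)$ can be made negligible for all $v$ in the borderline case $m=4$, $\alpha=1/2$. We also do not claim that Theorem \ref{general} is optimal when $H>1/m$.

The result of \cite{FMN} rests on the differentiable stochastic flow of \cite{FGP}. For Brownian noise it has been extended to other classes of velocities and to differential forms \cite{FO,BT}, and the flow theorem has been extended to Dini drifts \cite{WLW}. For fractional noise, differentiable flows exist when $\alpha>1-\frac1{2H}$ \cite{GG}; see also \cite{CG,Ge}. Hess-Childs and Rowan \cite{HR} proved that this exponent is sharp for $H<1$. It is the limit of our exponent as $m\to\infty$. Galeati and Gubinelli \cite{GGu} showed that almost every path, in the sense of prevalence, regularizes a given drift. In all these works the law of the noise is infinite dimensional. For drifts which do not depend on time the situation is different, since a single very rough path can regularize all of them \cite{CG,HP}. Velocities which are themselves random are studied in \cite{CHR}.

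The tools of these papers (It\^o calculus, Girsanov's theorem, stochastic sewing) need fresh randomness on every time interval, whereas $\xi$ is determined by any short piece of $\phi\xi$. We use instead an inequality of $\Lambda(p)$ type for the points of the curve $\phi$, in the spirit of \cite{Bo,LW}, and carry it over to the nonlinear flow by induction on the time scale. Inductions of this kind were used for decoupling inequalities in \cite{PS,BHS}. The treatment of the linearized equation as a Young equation follows \cite{CG,GG}. The dimension bound is reminiscent of Falconer's estimate for exceptional projections \cite{Fa}, and the square root count behind part (i) is analogous to the entropy loss of randomness extractors \cite{RT}.

\subsection{Notations}

The norm of $C_b^\alpha$ is $\|\cdot\|_\alpha$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\R^3)$ pairing. The \emph{spectrum} of a bounded function $f(t,x)$ is the support of its Fourier transform in $x$, normalized so that $e^{ik\cdot x}$ has spectrum $\{k\}$. The letter $\nu$ denotes a multi-index. A compact interval $J$ has length $|J|$ and left endpoint $t_J$, and $\mathcal D_l(J)$ is its partition into $2^l$ equal intervals. The elements of $\mathcal D_l([0,1])$, $l\ge0$, are called dyadic. The increment of a function $Z$ over $J$ is $Z_J$. Inside a norm on $J$, an integral without limits denotes the primitive vanishing at $t_J$.

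We give a meaning to (\ref{eq}) by moving with the noise. Put
\[
V(t,x)=v(t,x+w_t),\qquad \tilde B(t,x)=B(t,x+w_t).
\]

\begin{definition}\label{defsol}
A field $B\in L^1_{loc}([0,1]\times\R^3;\R^3)$ is a weak solution of (\ref{eq}) with initial condition $B_0$ if it is divergence-free and, for every $\psi\in C_c^\infty([0,1)\times\R^3;\R^3)$,
\begin{equation}\label{weak}
\langle B_0,\psi_0\rangle+\int_0^1\big(\langle\tilde B,\partial_t\psi\rangle+\langle V\times\tilde B,\curl\psi\rangle\big)\,dt=0 .
\end{equation}
\end{definition}

For $w\in C^1$ this is the usual notion. For $w=\sigma W$ and continuous adapted $B$, it is equivalent to the Stratonovich equation of \cite{FMN}, by the It\^o--Wentzell formula.

\section{Example of blow-up for a noise of small dimension}

In this section we prove the following statement and deduce Theorem \ref{main}(i). Sets of paths carry the uniform distance.

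\begin{proposition}\label{blowup}
Let $w$ be a random path whose law is carried by a countable union of compact sets, each of upper box dimension less than $5-2\alpha$. Then there are a spatially periodic $v\in\mathcal V^\alpha$, smooth for $t<1$, and a constant field $B_0$, such that almost surely (\ref{eq}) has no weak solution which is locally bounded on $[0,1]\times\R^3$.
\end{proposition}

\subsection{Preliminaries on Young integrals}

Given $q\in(1,2)$, let $[a]_J$ be the $q$-variation of $a$ on $J$, and let $\|a\|_J=\sup_J|a|+[a]_J$. This norm is submultiplicative. For Lipschitz functions $a$ and $Z$,
\begin{align}
\Big\|\int a\,dZ\Big\|_J&\le C_q\|a\|_J[Z]_J,\label{young}\\
[Z]_J&\le2\sum_{l\ge0}\Big(\sum_{J'\in\mathcal D_l(J)}|Z_{J'}|^q\Big)^{1/q},\label{rm}\\
\Big|\int_Ja\,dZ\Big|&\le2\|a\|_J\sum_{l\ge1}\Big(\sum_{J'\in\mathcal D_l(J)}|Z_{J'}|^2\Big)^{1/2}.\label{sew}
\end{align}
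The first is Young's inequality \cite{Yo}. The second holds because every subinterval of $J$ is, up to its endpoints, a union of non-overlapping intervals with at most two from each $\mathcal D_l(J)$. For the third, apply the Cauchy--Schwarz inequality to the differences of the Riemann sums along consecutive partitions $\mathcal D_l(J)$.

The norm $\|\cdot\|_J$ is lower semicontinuous under uniform convergence. Therefore, if the Picard map of an equation with Lipschitz coefficients preserves the Lipschitz functions in a ball $\{\|e\|_J\le r\}$, the solution lies in that ball.

We also use Bernstein's inequality. A bounded function $f$, with values in a Hilbert space and spectrum in $[-N,N]^3$, satisfies $\sup|\partial^\nu f|\le N^{|\nu|}\sup|f|$. In particular it is the sum of its Taylor series.

\begin{lemma}\label{linear}
Let $u$ be a bounded vector field with spectrum in $[-N,N]^3$, let $\gamma$ be a continuous path, and let $\Psi$ be the flow map of $dX=u(t,X)dt+d\gamma$ over $J$. Set
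\[
S=\sum_\nu\frac{2^{|\nu|}}{\nu!}N^{1-|\nu|}\Big[\int\partial^\nu u(t,\gamma_t)\,dt\Big]_J .
\]
If $S\le c_q$, then $\big|D\Psi(\gamma_{t_J})-\mathrm{Id}-\int_JDu(t,\gamma_t)\,dt\big|\le C_qS^2$.
\end{lemma}

\begin{proof}
The solution starting from $\gamma_{t_J}$ is $X=\gamma+e$, where $e=\int u(t,\gamma_t+e_t)dt$. Expand $u$ in its Taylor series at $\gamma_t$ and use (\ref{young}). The Picard map sends $\{N\|e\|_J\le1\}$ into $\{N\|e\|_J\le CS\}$, so $N\|e\|_J\le CS$. The same expansion for $Du$ shows that $A=\int Du(t,X_t)dt$ satisfies
\[
\Big[A-\int Du(t,\gamma_t)\,dt\Big]_J\le CS^2,\qquad [A]_J\le CS .
\]
The derivative $G$ of the flow solves $G=\mathrm{Id}+\int dA\,G$. By (\ref{young}), $\|G-\mathrm{Id}\|_J\le CS$, and then $\|G-\mathrm{Id}-A\|_J\le CS^2$.
\end{proof}

\subsection{The example}

Denote by $\Phi_{t,t'}$ the flow, from time $t$ to time $t'$, of the equation of characteristics
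\begin{equation}\label{char}
dX_t=v(t,X_t)\,dt+dw_t ,
\end{equation}
and put $\Phi_t=\Phi_{0,t}$. Periodic means $2\pi$-periodic in each space variable.

\begin{lemma}\label{onescale}
Let $\mu$ be a probability measure on a compact set $\mathcal K$ of paths of upper box dimension less than $5-2\alpha$. Let $I\subset(0,1)$ be an open interval and $\delta>0$. There is a smooth, periodic, divergence-free $v$, supported in $I\times\R^3$, with $\sup_t\|v_t\|_\alpha\le\delta$ and
\[
\mu\Big\{w:\ \sup_{t,t'\in I}\sup_x|D\Phi_{t,t'}(x)|>1/\delta\Big\}>1-\delta .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (a random field). Choose $s\in(3,5-2\alpha)$ larger than the box dimension of $\mathcal K$. Let $\epsilon>0$ be small and $N$ large. Put $\Lambda=\lceil N^{5\epsilon}\rceil$ and $L=\operatorname{diag}(\Lambda,1,1)$. Let $\gamma^1,\dots,\gamma^n$ be a $\frac1{2N}$-net of $L\mathcal K$, with $n\le(\Lambda N)^s\le N^6$. Let $P(x)$ be the average of $\cos(k\cdot x)$ over $k\in\Z^3\cap[N/2,N]^3$. Then $|P|\le1$, $P(x)\ge\frac12$ for $|x|\le\frac1{2N}$, and the mean of $P^2$ is at most $CN^{-3}$.

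Fix $I'\subset I$ of length $N^{-\epsilon}$. Take the following independent random variables:
\begin{itemize}
\item points $x_1,\dots,x_n$, uniform on the torus;
\item an integer $j$, uniform among those with $1\le2^j\le N^{10}$;
\item a number $a$, uniform among the powers of two in $[N^{-4},1]$;
\item standard Gaussian variables $g_{i,J}$, for $i\le n$ and $J\in\bigcup_l\mathcal D_l(I')$.
\end{itemize}
Define
\[
\psi(t,x)=\sum_{i=1}^ng_{i,J}\,P(x-x_i-\gamma^i_t),\qquad t\in J\in\mathcal D_j(I').
\]
Put $M=\Lambda^sN^{s-3}\ge1$. By Rosenthal's inequality, $E|\psi(t,x)|^r\le C_rM^{r/2}$ for every $r\ge2$. Since $\psi_t$ is a trigonometric polynomial of degree at most $N$ in each variable, $E\sup_x|\psi_t|^r\le C_rN^3M^{r/2}$. Set $\tilde\psi_t=\psi_t$ if $\sup_x|\psi_t|\le N^\epsilon M^{1/2}$, and $\tilde\psi_t=0$ otherwise. Taking $r$ large, we get
\begin{equation}\label{trunc}
\int_{I'}\sup_x|\psi_t-\tilde\psi_t|\,dt\le N^{-1}\quad\text{with probability at least }1-N^{-1}.
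\end{equation}
Finally let
\[
u=aN^{-2}(-\partial_3\tilde\psi,\,0,\,\partial_1\tilde\psi),\qquad v(t,x)=L^{-1}u(t,Lx).
\]
These fields are periodic and divergence-free, and
\[
\|v_t\|_\alpha\le C\Lambda N^{\alpha-1+\epsilon}M^{1/2}\le N^{(s-5+2\alpha)/2+C\epsilon}.
\]
For small $\epsilon$, this tends to zero as $N\to\infty$. If $\Psi$ is the flow of $u$ with noise $Lw$, the flow of $v$ with noise $w$ is $L^{-1}\Psi(L\,\cdot)$. Hence $\partial_1\Phi^3=\Lambda\,(\partial_1\Psi^3)(L\,\cdot)$.

\textbf{Step 2} (the right time scale and amplitude). Fix $w\in\mathcal K$, put $\gamma=Lw$, and condition on the points $x_i$. For $l\ge0$ consider the vector-valued trigonometric polynomial
\[
z^l(x)=\Big(\int_JP(x+\gamma_t-x_i-\gamma^i_t)\,dt\Big)_{i\le n,\ J\in\mathcal D_l(I')},\qquad b_l=\sup_x|z^l(x)| .
\]
Clearly $b_l\le N^32^{-l/2}$. Choosing $x=x_i$, where $\gamma^i$ is a point of the net closest to $\gamma$, we see that $b_0\ge\frac12N^{-\epsilon}$. Put $\theta=\epsilon/10$, let $j_*$ maximize $2^{\theta l}b_l$, and write $b=b_{j_*}$. The two bounds give
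\[
2^{j_*}\le N^{10},\qquad \tfrac12N^{-2\epsilon}\le b\le N^3 .
\]
So, with probability at least $c(\log N)^{-2}$,
\begin{equation}\label{guess}
j=j_*,\qquad N^{-3\epsilon}\le ab\le2N^{-3\epsilon}.
\end{equation}
The spectrum of $z^{j_*}$ lies in $\{N/2\le|k_1|\le N\}$. By the reverse Bernstein inequality there is a point $x$, not depending on the Gaussian variables, with $|\partial_1^2z^{j_*}(x)|\ge cN^2b$.

\textbf{Step 3} (stretching). Condition also on values of $j$ and $a$ which satisfy (\ref{guess}). Let $Z^\nu=N^{-|\nu|}\int\partial^\nu\psi(t,x+\gamma_t)dt$. For $l\ge j$, Bernstein's inequality gives
\[
\sum_{J\in\mathcal D_l(I')}E|Z^\nu_J|^2=N^{-2|\nu|}|\partial^\nu z^l(x)|^2\le b_l^2\le2^{-2\theta(l-j)}b^2 .
\]
For $l<j$, by independence, the sum has the same value as for $l=j$. Take $1/q=(1+\theta)/2$. By (\ref{rm}) and H\"older's inequality,
\[
E[Z^\nu]_{I'}\le C2^{\theta j/2}b\le CN^{\epsilon/2}b,
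\]
uniformly in $\nu$.

Suppose for a moment that $u$ is defined with $\psi$ in place of $\tilde\psi$. Then the quantity $S$ of Lemma \ref{linear}, along the path $x+\gamma$, has expectation at most $CN^{-5\epsilon/2}$. Moreover $\int_{I'}\partial_1u^3(t,x+\gamma_t)dt$ is Gaussian with standard deviation at least $cN^{-3\epsilon}$. So, with conditional probability tending to one,
\[
S\le N^{-2\epsilon},\qquad\Big|\int_{I'}\partial_1u^3(t,x+\gamma_t)\,dt\Big|\ge N^{-7\epsilon/2}.
\]
On the event in (\ref{trunc}), going back to $\tilde\psi$ changes both quantities by at most $C/N$. Lemma \ref{linear} then gives $|\partial_1\Psi^3|\ge N^{-4\epsilon}$ at some point. We conclude that, for each $w\in\mathcal K$, the flow of (\ref{char}) over $I'$ satisfies $\sup|D\Phi|\ge N^\epsilon$ with probability at least $c(\log N)^{-2}$.

\textbf{Step 4} (repetition). Perform the construction independently on about $|I|N^\epsilon/2$ disjoint intervals $I'\subset I$, and put $v=0$ at other times. For each $w$, the probability that no trial succeeds tends to zero, uniformly in $w$. By Fubini's theorem, for large $N$ some realization of $v$ has all the required properties except smoothness in time. Mollification in time does not increase $\sup_t\|v_t\|_\alpha$. For each $w$, the derivatives of the flows converge as the mollification is removed. A fine enough mollification therefore proves the lemma.
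\end{proof}

\begin{proof}[Proof of Proposition \ref{blowup}]
We may assume that the compact sets $\mathcal K_j$ increase and have positive probability. Apply Lemma \ref{onescale} to the law of $w$ conditioned on $\mathcal K_j$, with $I=(1-2^{-j},1-2^{-j-1})$ and $\delta=2^{-j}$. Let $v\in\mathcal V^\alpha$ be the sum of the resulting fields. By the Borel--Cantelli lemma, $D\Phi_{t,t'}$ is almost surely unbounded for $t,t'<1$. Since $D\Phi_{t,t'}(\Phi_t)=D\Phi_{t'}(D\Phi_t)^{-1}$ and $\det D\Phi_t=1$, the matrix $D\Phi_t(x)$ is unbounded too.

The vectors $B_0$ for which $D\Phi_t(x)B_0$ is bounded then form a proper subspace of $\R^3$. By Fubini's theorem, some deterministic $B_0$ lies outside it almost surely. On each interval $[0,T]$ with $T<1$, the only weak solution is given by $B(t,\Phi_t(x))=D\Phi_t(x)B_0$; see Lemmata \ref{existence} and \ref{uniqueness} below, whose proofs apply on any time interval. This field is periodic in space and unbounded as $t\to1$.
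\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The map $\xi\mapsto\phi\xi$ is Lipschitz, so it does not increase box dimension. If $m<5-2\alpha$, apply Proposition \ref{blowup} with $\xi$ standard Gaussian. Otherwise take self-similar Cantor sets in $\R^m$ with dimensions $s_j<5-2\alpha$, $s_j\to5-2\alpha$, and let $\mu_j$ be their natural measures. Apply the proposition with $\xi$ distributed as $\sum_{j\ge1}2^{-j}\mu_j$. Then $\mathcal E(v,\phi)$ has full $\mu_j$-measure, hence dimension at least $s_j$, for every $j$.
\end{proof}

\subsection{The Lagrangian picture}

The following informal count explains the number $5-2\alpha$. At resolution $1/N$, a noise of dimension $s$ has $N^s$ possible paths. For each of them we let an eddy of size $1/N$ travel along it. A bounded region has room for $N^3$ eddies, so about $N^{s-3}$ of them overlap at each point. With random signs, their sum is $N^{(s-3)/2}$ times as strong as one of them.

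A field in $C^\alpha$ can afford a strain $N^{1-\alpha}$ at this scale. Each eddy may therefore have strain $N^{1-\alpha-(s-3)/2}$. Whichever path the noise takes, some particle travels with an eddy and feels this strain all the time. The strain is large exactly when $s<5-2\alpha$. The next section shows that, for suitable profiles, no velocity does better.

\section{Noise of large dimension: absence of blow-up}

In Sections \ref{regular} and \ref{holder} the profiles are deterministic and satisfy the following condition. It is verified for Gaussian profiles in Section \ref{gaussian}. From now on all intervals are dyadic.

\begin{condition}\label{cond}
We have $1/m\le H\le1$ and $p=2mH$. For every $\epsilon>0$ there is $C_\epsilon$ such that $|\phi_t-\phi_s|\le C_\epsilon|t-s|^{H-\epsilon}$ for all $s,t$, and
\begin{equation}\label{lambda}
\Big(\tau^{mH}\int_{|\zeta|\le\tau^{-H}}\Big|\sum_{|J|=\tau}a_Je^{i\kappa\cdot\phi_{t_J}\zeta}\Big|^pd\zeta\Big)^{1/p}\le C_\epsilon\tau^{-\epsilon}\Big(\sum_{|J|=\tau}|a_J|^2\Big)^{1/2}
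\end{equation}
for all $\tau=2^{-n}$, all unit vectors $\kappa\in\R^3$ and all complex numbers $a_J$. Here $\zeta$ ranges over $\R^m$.
\end{condition}

\subsection{The regular case}\label{regular}

Fix $\eta\in(0,1/8)$ and define $q$ by $1/q=1/2+\eta/4$. Let $u$ be a divergence-free field which is continuous and bounded together with all its space derivatives. No constant in this subsection depends on $u$. A \emph{trajectory} is a pair $(X,\xi)$ with
\[
dX_t=u(t,X_t)\,dt+d\phi_t\,\xi .
\]
It is determined by $(X_t,\xi)\in\R^{3+m}$, for any given $t$. Since $\operatorname{div}u=0$, the Lebesgue measure in these coordinates does not depend on $t$. All $L^p$ norms on sets of trajectories refer to this measure.

A change of $\xi$ moves $X$ by a function which may be too rough for (\ref{young}), so we keep track of its rough part separately. Put
\[
\omega(\tau)=\max\Big\{\tau^H,\sup_{|t-s|\le\tau}|\phi_t-\phi_s|\Big\},\qquad\phi^J=\frac{\phi-\phi_{t_J}}{\omega(|J|)} .
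\]
Then $|\phi^J|\le1$ on $J$, and $\omega(K\tau)\le K\omega(\tau)$ for integers $K\ge1$. A \emph{displacement} is a function $h=\phi\zeta+e$, with $\zeta\in\R^m$ and $e$ Lipschitz; the pair $(\zeta,e)$ is part of the data. For a displacement $h$ and a bounded function of time $F$, set
\[
\|h\|_J^*=\sup_J|h|+\omega(|J|)|\zeta|+[e]_J,\qquad\{F\}_J=\Big[\int F\,dt\Big]_J+\Big[\int F\otimes\phi^J\,dt\Big]_J .
\]
The norm $\|h\|_J^*$ increases with $J$. On $J$ we can write
\begin{equation}\label{split}
h=\phi^Jz+\tilde e,\qquad z=\omega(|J|)\zeta,\qquad|z|+\|\tilde e\|_J\le2\|h\|_J^* .
\end{equation}
Hence, for matrix-valued $F$, (\ref{young}) gives
\begin{equation}\label{young2}
\Big\|\int Fh\,dt\Big\|_J\le C\{F\}_J\|h\|_J^* .
\end{equation}

\begin{definition}
A path $X$ is $r$-stable on $I$ (for the field $u$) if
\[
\{Du(\cdot,X+h)\}_J\le|J|^\eta
\]
for every $J\subset I$ and every displacement $h$ with $\|h\|_J^*\le r$.
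\end{definition}

Stability is a closed condition on $X$, and it passes to subintervals.

\begin{lemma}\label{perturb}
Let $|J|$ be small, depending only on $\eta$. Let $(X,\xi)$ and $(X',\xi')$ be trajectories, with $X$ $r$-stable on $J$. Suppose that
\[
h=X'_{t_J}-X_{t_J}+(\phi-\phi_{t_J})(\xi'-\xi)
\]
satisfies $\|h\|_J^*\le r/2$. Then $X'=X+h+e$ with
\[
\|e\|_J\le C|J|^\eta\|h\|_J^*\le\|h\|_J^*,
\]
and $X'$ is $(r-2\|h\|_J^*)$-stable on $J$.
\end{lemma}

\begin{proof}
The function $e$ is the fixed point of the map
\[
e\mapsto\int_0^1d\theta\int Du\big(t,X+\theta(h+e)\big)(h+e)\,dt .
\]
If $\|e\|_J\le\|h\|_J^*$, then $\|h+e\|_J^*\le r$. By (\ref{young2}), the image of $e$ has norm at most $C|J|^\eta\|h\|_J^*$. This gives the bound on $e$. The last assertion follows from the triangle inequality.
\end{proof}

The next estimate is the main step of the paper.

\begin{proposition}\label{key}
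Let $R,\epsilon>0$ and $\beta\in(0,1)$, and let $N$ be large enough, depending only on $R,\epsilon,\beta,\eta,\phi$. Let $E_J$ be the set of trajectories which are $N^{\beta-1}$-stable on $J$ and satisfy $|\xi|\le R$, $\sup_J|X|\le R$. Then
\[
\Big\|\int_Jf(t,X_t)\,dt\Big\|_{L^p(E_J)}\le N^{\epsilon-\frac1{2H}}|J|^{1/2}
\]
for every $J$ and every Borel function $f$, continuous in $x$, with $|f|\le1$ and spectrum in $\{N/2\le|k|\le2N\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (reduction). Let $\delta\in(0,\beta)$ be small, and let $K=2^\ell\in[N^\delta,2N^\delta)$. Let $\mathcal G$ be the class of Borel functions $g(t,x)$, continuous in $x$, with $|g|\le1$ and spectrum in $\{|k|\le N/K^2\}$. This class is invariant under time-dependent translations, and under multiplication by functions of time bounded by one. A smooth partition of unity in frequency writes $f$ as a sum of at most $CK^6$ functions $e^{i\kappa\cdot x}g(t,x)$, with $g\in\mathcal G$ and $N/4\le|\kappa|\le4N$. Fix such a $\kappa$ and put
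\[
Z(g)=\int e^{i\kappa\cdot X_t}g(t,X_t)\,dt .
\]

Let $n_0$ and $n_1$ be the least integers with $2^{-n_0}\le K^{-2/\eta}$ and $2^{-n_1}\le KN^{-1/H}$. For small $\delta$ we have $n_0<n_1\le C\log N$. For $0\le i\le2n_1$, let $E_J^i$ be the set of trajectories which are $(N^\beta-iK)/N$-stable on $J$ and satisfy $|\xi|\le R+i$, $\sup_J|X|\le R+i$. For large $N$, all these stability radii exceed $K/N$. For $i>2n_1$ put $E_J^i=E_J^{2n_1}$. Define
\[
Q_n=\sup_{|J|=2^{-n}}\ \sup_{g\in\mathcal G}\ |J|^{-1/2}\|Z_J(g)\|_{L^p(E_J^{2n})},\qquad\Sigma_n=\sum_{l\ge n}Q_l .
\]
Since $|Z_J(g)|\le|J|$, these sums are finite, and
\begin{equation}\label{base}
\Sigma_{n_1}\le C(\log N)^C2^{-n_1/2}\le KN^{-\frac1{2H}} .
\end{equation}
We shall prove that
\begin{equation}\label{rec}
Q_n\le N^{\delta^2}Q_{n+\ell}+CK^{-1}\Sigma_{n+1},\qquad n_0\le n<n_1 .
\end{equation}

\textbf{Step 2} (variation of the parameter). Let $|J|=\tau=2^{-n}$, with $n_0\le n<n_1$. Put $\tau'=\tau/K>N^{-1/H}$ and $\rho=1/(4N\omega(\tau'))\le1$. For $|\zeta|\le\rho$, let $T_\zeta$ send $(X,\xi)$ to the trajectory $(X^\zeta,\xi+\zeta)$ with $X^\zeta_{t_J}=X_{t_J}$. This map preserves the measure, and its inverse is $T_{-\zeta}$.

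The displacement $h=(\phi-\phi_{t_J})\zeta$ satisfies $\|h\|_J^*\le2\omega(\tau)\rho\le K/(2N)$. By Lemma \ref{perturb}, $T_{-\zeta}$ maps $E_J^{2n}$ into $E':=E_J^{2n+1}$. Therefore
\begin{equation}\label{shift}
\|Z_J(g)\|_{L^p(E_J^{2n})}\le\|Z_J(g)\circ T_\zeta\|_{L^p(E')}\qquad\text{for all }|\zeta|\le\rho .
\end{equation}
On $E'$, the same lemma gives $X^\zeta=X+h+e$ with $N\|e\|_J\le CK\tau^\eta\le C/K$.

\textbf{Step 3} (the nonlinear correction). The functions
\[
g_\nu(t,x)=e^{i\kappa\cdot h_t}N^{-|\nu|}\partial^\nu g(t,x+h_t)
\]
belong to $\mathcal G$. They depend on $\zeta$, but not on the trajectory. By Taylor's formula,
\[
Z_J(g)\circ T_\zeta=Z_J(g_0)+\sum_\nu\frac1{\nu!}\int_Ja_\nu\,dZ(g_\nu),
\]
where $a_0=\exp(i\kappa\cdot e)-1$, and $a_\nu=\exp(i\kappa\cdot e)(Ne)^\nu$ for $\nu\ne0$. We have $\|a_\nu\|_J\le C/K$, uniformly in $\nu$. If $J'\subset J$ has length $2^{-l}$ with $l>n$, then $E'\subset E_{J'}^{2l}$. Since $p\ge2$, (\ref{sew}) and Minkowski's inequality give
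\[
\Big\|\int_Ja_\nu\,dZ(g_\nu)\Big\|_{L^p(E')}\le\frac CK\sum_{l\ge1}\Big(\sum_{J'\in\mathcal D_l(J)}\|Z_{J'}(g_\nu)\|_{L^p(E')}^2\Big)^{1/2}\le\frac CK\tau^{1/2}\Sigma_{n+1}.
\]
By Bernstein's inequality, $g_0-e^{i\kappa\cdot h}g$ is $C/K$ times an element of $\mathcal G$. Splitting $J$ into its two halves, we see that its contribution obeys the same bound. Thus
\begin{equation}\label{error}
\big\|Z_J(g)\circ T_\zeta-Z_J(e^{i\kappa\cdot h}g)\big\|_{L^p(E')}\le CK^{-1}\tau^{1/2}\Sigma_{n+1}.
\end{equation}

\textbf{Step 4} (the main term). For $t\in J'\in\mathcal D_\ell(J)$ put $b_t=\rho(\phi_t-\phi_{t_{J'}})^T\kappa\in\R^m$, so that $|b_t|\le1$. Expanding $\exp(ib_t\cdot\zeta/\rho)$, we obtain
\[
|Z_J(e^{i\kappa\cdot h}g)|\le\sum_{\nu\in\mathbb N^m}\frac1{\nu!}\Big|\sum_{J'\in\mathcal D_\ell(J)}e^{i\kappa\cdot\phi_{t_{J'}}\zeta}Z_{J'}(b^\nu g)\Big| .
\]
The coefficients $Z_{J'}(b^\nu g)$ do not depend on $\zeta$. For every $\epsilon'>0$ we have
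\[
c_{\epsilon'}(\tau')^{-H+\epsilon'}\le|\kappa|\rho\le(\tau')^{-H}.
\]
Apply (\ref{lambda}) at the scale $\tau'>N^{-1/H}$. For large $N$, the $L^p$ norm of the inner sum, with respect to normalized measure on $\{|\zeta|\le\rho\}$, is at most
\[
N^{\delta^2/2}\Big(\sum_{J'\in\mathcal D_\ell(J)}|Z_{J'}(b^\nu g)|^2\Big)^{1/2}.
\]
The $L^p(E')$ norm of this expression is at most $N^{\delta^2/2}\tau^{1/2}Q_{n+\ell}$. Taking the $L^p$ average of (\ref{shift}) over $\zeta$ and using (\ref{error}), we get (\ref{rec}).

\textbf{Step 5} (iteration). Sum (\ref{rec}) from $n$ to $n_1-1$:
\[
\Sigma_n\le\Sigma_{n_1}+N^{\delta^2}\Sigma_{n+\ell}+Cn_1K^{-1}\Sigma_n .
\]
For large $N$ the last term is at most $\Sigma_n/2$, so $\Sigma_n\le2\Sigma_{n_1}+2N^{\delta^2}\Sigma_{n+\ell}$. After at most $C/\delta$ iterations we reach (\ref{base}). Hence $\Sigma_{n_0}\le N^{C\delta-1/(2H)}$, with $C$ independent of $\delta$. Intervals longer than $2^{-n_0}$ are handled by the triangle inequality, at the cost of a factor $2^{n_0/2}\le2K^{1/\eta}$. The decomposition of $f$ costs a factor $CK^6$. It remains to take $\delta$ small.
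\end{proof}

\subsection{The case of a H\"older continuous velocity}\label{holder}

The goal of this subsection is the following deterministic result.

\begin{theorem}\label{noblowup}
Under Condition \ref{cond}, $\dim\mathcal E(v,\phi)\le3+p(1-\alpha)$ for all $\alpha\in(0,1)$ and $v\in\mathcal V^\alpha$.
\end{theorem}

\begin{definition}
A $C^1$ flow for (\ref{char}) is a family of volume-preserving diffeomorphisms $\Phi_t$ of $\R^3$ such that $\Phi$ and $D\Phi$ are continuous in $(t,x)$ and, for every $x$, $t\mapsto\Phi_t(x)$ solves (\ref{char}) with initial value $x$.
\end{definition}

Let $v=\sum_Nv_N$, $N=1,2,4,\dots$, be a Littlewood--Paley decomposition in space. The spectrum of $v_N$ lies in $\{|k|\le2N\}$, and also in $\{|k|\ge N/2\}$ if $N\ge2$. Set
\[
u_N=\sum_{M<N}v_M,\qquad F_N=(Nv_N,Dv_N).
\]
Then $u_N$ is divergence-free, $u_N\to v$ uniformly, and $|F_N|\le CN^{1-\alpha}$. Let $\Phi^N$ be the flow of (\ref{char}) with $u_N$ in place of $v$ and $w=\phi\xi$.

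\begin{theorem}\label{flow}
Assume Condition \ref{cond} and let $v\in\mathcal V^\alpha$. For every $\xi$ outside a set of Hausdorff dimension at most $3+p(1-\alpha)$, the maps $\Phi^N$ and $D\Phi^N$ converge locally uniformly on $[0,1]\times\R^3$, and the limit is a $C^1$ flow for (\ref{char}).
\end{theorem}

\begin{proof}
\textbf{Step 1} (a maximal function). For a large exponent $A=A(m)$ and a path $X$ on $I$, define
\[
\Theta_N(X)=\sup_{J\subset I}\ \sup_h\ (1+N\|h\|_J^*)^{-A}\{F_N(\cdot,X+h)\}_J,
\]
where $h$ runs over all displacements. We claim that
\begin{equation}\label{max}
\Theta_N(X)\le C\sup_{J\subset I}\sum_{j\in\Z^3,\ l\in\Z^{3m}}(1+|j|+|l|)^{-3m-4}\Big[\int e^{il\cdot\phi^J_t}F_N(t,X_t+j/N)\,dt\Big]_J .
\end{equation}
By the sampling formula, there is a fixed Schwartz function $\psi$ such that
\[
F_N(t,X_t+h_t)=\sum_{j\in\Z^3}F_N(t,X_t+j/N)\,\psi(Nh_t-j).
\]
Write $Nh=\phi^Jz+y$ as in (\ref{split}), with $|z|+\|y\|_J\le2N\|h\|_J^*$. Let $\chi$ be a smooth function on $\R^{3\times m}$, equal to one on the unit ball and supported in $(-\pi,\pi)^{3m}$. Expand in a Fourier series in $Y$:
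\[
\chi(Y)\,\psi(Yz+y-j)\,(1,Y)=\sum_lc_{j,l}(y,z)\,e^{il\cdot Y}.
\]
For a suitable $A$, integration by parts and the decay of $\psi$ give
\[
|c_{j,l}|+|\nabla_yc_{j,l}|\le C(1+|j|+|l|)^{-3m-4}(1+|y|+|z|)^{A-1}.
\]
Now put $Y=\phi^J_t$ and apply (\ref{young}) with integrand $c_{j,l}(y_t,z)$. This proves (\ref{max}).

\textbf{Step 2} (good levels give stability). Let $I$ be short, depending only on $v$, $\eta$ and $m$. Let $X^N$ be the trajectory of $u_N$ with parameter $\xi$ and $X^N_{t_I}=x$. Call the level $N$ \emph{good} for $(I,x,\xi)$ if $\Theta_N(X^N)\le N^{-4\eta}$, and \emph{bad} otherwise.

Along any path we have $\{F_N\}_J\le CN|J|$. So a bad level satisfies $N\ge c|I|^{-1/2}$. At a good level, a geometric mean of the two bounds gives
\begin{equation}\label{good}
\{F_N(\cdot,X^N+h)\}_J\le C(1+N\|h\|_J^*)^AN^{-\eta}|J|^{2\eta},\qquad J\subset I .
\end{equation}
Put $\beta=\eta/(2A)$. We show by induction that, if all levels $M<N$ are good, then
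\begin{equation}\label{claim}
\|X^{2M}-X^M\|_I\le\frac1{2M}\ \text{ for }M<N,\qquad X^N\text{ is }3N^{\beta-1}\text{-stable on $I$ for }u_N .
\end{equation}
For $N=1$ this is trivial, since $u_1=0$.

The first assertion implies the second. Indeed, it gives $\|X^N-X^M\|_I\le1/M$. So, for $\|h\|_J^*\le3N^{\beta-1}$, (\ref{good}) yields
\[
\{Du_N(\cdot,X^N+h)\}_J\le C\sum_{M<N}(5M^\beta)^AM^{-\eta}|J|^{2\eta}\le|J|^\eta .
\]
Suppose now that (\ref{claim}) holds and that the level $N$ is also good. The difference $e=X^{2N}-X^N$ is the fixed point of
\[
e\mapsto\int\big(u_N(t,X^N+e)-u_N(t,X^N)\big)dt+\int v_N(t,X^N+e)\,dt .
\]
By (\ref{young2}) and (\ref{good}), this map sends the ball $\|e\|_I\le1/(2N)$ into the ball of radius $C|I|^\eta/N\le1/(2N)$. The induction is complete.

\textbf{Step 3} (counting the bad parameters). Fix $R$, and let $|I|$ be so small that Proposition \ref{key} applies below to every $N\ge c|I|^{-1/2}$. Let $\mathcal B_{I,N}$ be the set of $(x,\xi)$, with $|x|,|\xi|\le R$, whose first bad level is $N$. Let $E$ be the set of $(x,\xi)$, with $|x|,|\xi|\le R+1$, for which $X^N$ is $N^{\beta-1}$-stable on $I$. These trajectories stay in a ball which does not depend on $N$.

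Let $f$ be as in Proposition \ref{key}, and put $Z=\int f(t,X^N_t)dt$ and $\lambda=N^{\eta-1/(2H)}$. For $J\subset I$,
\[
\|Z_J\|_{L^p(E)}\le\min\{C|J|,\lambda|J|^{1/2}\}\le C\lambda^{1-\eta}|J|^{(1+\eta)/2}.
\]
Since $1/q<(1+\eta)/2$, (\ref{rm}) gives the last bound for $[Z]_J$ as well. In (\ref{max}), bound the supremum over $J$ by the $\ell^p$ sum. We have $\sum_{J\subset I}|J|^{p(1+\eta)/2}\le C|I|$ and $p/(2H)=m$, so
\begin{equation}\label{moment}
\int_E\Theta_N(X^N)^p\,dx\,d\xi\le C|I|\,N^{p(1-\alpha)-m+(p+m)\eta}.
\end{equation}

Let $(x',\xi')$ be within distance $c/N$ of a point of $\mathcal B_{I,N}$. By (\ref{claim}) and Lemma \ref{perturb}, the two trajectories differ by a displacement of norm at most $2/N$. Hence $(x',\xi')\in E$, and $\Theta_N\ge3^{-A}N^{-4\eta}$ at this point. By (\ref{moment}) and Chebyshev's inequality, $\mathcal B_{I,N}$ can be covered by
\[
C|I|\,N^{s_\eta}\ \text{ balls of radius }1/N,\qquad s_\eta=3+p(1-\alpha)+(5p+m)\eta .
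\]

Let $\mathcal N_{R,\tau}$ be the projection onto the variable $\xi$ of the union of the sets $\mathcal B_{I,N}$, over all $N$ and all $I$ of length $\tau$. For $s>s_\eta$, its $s$-dimensional Hausdorff content is at most
\[
C\sum_{N\ge c\tau^{-1/2}}N^{s_\eta-s},
\]
which tends to zero with $\tau$. Therefore $\mathcal N=\bigcup_{R\in\mathbb N}\bigcap_\tau\mathcal N_{R,\tau}$ has dimension at most $s_\eta$. Here $\tau$ runs over the sufficiently small dyadic lengths.

\textbf{Step 4} (passage to the limit). Let $\xi\notin\mathcal N$ and let $R\ge|\xi|$ be an integer. For some $\tau$, every level is good for all $I$ of length $\tau$ and all $|x|\le R$. On such an interval, $X^N$ converges uniformly in $(t,x)$, by (\ref{claim}). Consider
\[
\Gamma^N=\int Du_N(t,X^N_t)\,dt=\sum_{M<N}\int Dv_M(t,X^N_t)\,dt .
\]
For fixed $M$, the summand converges in $[\,\cdot\,]_I$, uniformly in $x$, because $v_M$ is smooth in space. By (\ref{good}), it is bounded by $CM^{-\eta}|I|^{2\eta}$. So $\Gamma^N$ is small and uniformly Cauchy in $[\,\cdot\,]_I$. The derivative $G^N=D_xX^N$ solves $G^N=\mathrm{Id}+\int d\Gamma^NG^N$, and (\ref{young}) gives
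\[
\|G^N-G^{N'}\|_I\le C[\Gamma^N-\Gamma^{N'}]_I .
\]

The quantity $|\Phi^N_t(x)-x|$ is bounded uniformly in $N,t,x$. We may therefore compose the flows over the finitely many intervals $I$, and then let $R\to\infty$. It follows that $\Phi^N$ and $D\Phi^N$ converge locally uniformly. The limit solves (\ref{char}) and satisfies $\det D\Phi_t=1$. Each $\Phi_t$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. The convergence is a property of $\xi$ which does not involve $\eta$, so we may let $\eta\to0$ in the dimension bound.
\end{proof}

Theorem \ref{noblowup} follows from Theorem \ref{flow} and the next two lemmata. Both rest on the cancellation of the second derivatives of the flow which was observed in \cite{FMN}. In their proofs $\Psi_t=\Phi_t-w_t$. This map satisfies $\partial_t\Psi=V(t,\Psi)$, so it and its inverse are $C^1$ in $(t,x)$.

\begin{lemma}\label{existence}
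Let $\Phi$ be a $C^1$ flow for (\ref{char}), and let $B_0$ be continuous and divergence-free. Then $B(t,\Phi_t(x))=D\Phi_t(x)B_0(x)$ defines a continuous weak solution of (\ref{eq}).
\end{lemma}

\begin{proof}
Continuity is clear. For $\varphi\in C_c^\infty(\R^3)$ we have $\langle B_t,\nabla\varphi\rangle=\langle B_0,\nabla(\varphi\circ\Phi_t)\rangle=0$. Let $\psi$ be a test field. Every smooth map $\Psi$ satisfies
\[
\partial_t\big[D\Psi^T\psi(t,\Psi)\big]=D\Psi^T\big[(\partial_t\psi)(t,\Psi)+(\curl\psi)(t,\Psi)\times\partial_t\Psi\big]+\nabla\big[\psi(t,\Psi)\cdot\partial_t\Psi\big].
\]
Apply this to mollifications of $\Psi$, multiply by $B_0$, and integrate in $(t,x)$. The gradient term vanishes. What remains involves only first derivatives of $\Psi$, so the mollification can be removed. The change of variables $x\mapsto\Psi_t(x)$ gives (\ref{weak}).
\end{proof}

\begin{lemma}\label{uniqueness}
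If (\ref{char}) has a $C^1$ flow, then (\ref{eq}) has at most one weak solution for each $B_0$.
\end{lemma}

\begin{proof}
By linearity we may assume $B_0=0$. Put $\mathcal L=\partial_t+V\cdot\nabla$. Take $\psi=f\nabla g$ in (\ref{weak}), where $f$ and $g$ are smooth and $f$ has compact support in $[0,1)\times\R^3$. Since $\curl\psi=\nabla f\times\nabla g$ and $\operatorname{div}\tilde B=0$, we get
\[
\int_0^1\big\langle\tilde B,\ (\mathcal Lf)\nabla g-(\mathcal Lg)\nabla f\big\rangle\,dt=0 .
\]
By approximation, this holds for $f,g$ of class $C^1$. Let $g$ be a component of $\Psi_t^{-1}$, and let $f=\varphi(t,\Psi_t^{-1})$ with $\varphi\in C_c^\infty([0,1)\times\R^3)$. Then $\mathcal Lg=0$ and $\mathcal Lf=(\partial_t\varphi)(t,\Psi_t^{-1})$. Every test function on $(0,1)\times\R^3$ has the form $\partial_t\varphi$. Hence $D\Psi_t^{-1}\tilde B=0$ almost everywhere, and $B=0$.
\end{proof}

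\subsection{Gaussian profiles}\label{gaussian}

\begin{proposition}\label{restriction}
The profiles of Theorem \ref{general} satisfy Condition \ref{cond} almost surely.
\end{proposition}

The proof is a martingale version of the self-bounding chaining argument of \cite{RV}. We use the following inequality of Bercu and Touati \cite[Theorem 2.1]{BeT}. Let $M_n$ be a real square integrable martingale starting from zero, with quadratic variation $[M]_n$ and predictable quadratic variation $\langle M\rangle_n$. Then, for $x,y>0$,
\begin{equation}\label{bt}
P\big(|M_n|\ge x,\ [M]_n+\langle M\rangle_n\le y\big)\le2e^{-x^2/(2y)}.
\end{equation}

\begin{proof}
The H\"older bound follows from (\ref{index}) and Kolmogorov's criterion. We prove (\ref{lambda}), with $\tau=1/n$ and $n$ a large power of two. An event is called \emph{very likely} if its complement has probability $O(n^{-r})$ for every $r$. Below, $\epsilon>0$ is small, and the constants in the exponents do not depend on it.

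\textbf{Step 1} (duality). Fix a unit vector $\kappa$. The components of $\phi^T\kappa$ are independent processes of index $H$, whose law does not depend on $\kappa$. Put $y_j=\phi_{j/n}^T\kappa$ for $0\le j<n$, and let $E_j$ be conditional expectation given $\phi^T\kappa$ up to time $j/n$. Let $\Delta_0\subset\Z^m$ be a cube which contains all lattice points with $|\zeta|\le n^H+\sqrt m$, and whose side is a power of two not exceeding $Cn^H$. For $F:\Delta_0\to\mathbb C$ write $\hat F(y)=\sum_\zeta F(\zeta)e^{i\zeta\cdot y}$. With $p'\le2$ conjugate to $p$, define
\[
U=\sup_{\|F\|_{\ell^{p'}}\le1}\ \frac1n\sum_j|\hat F(y_j)|^2 .
\]
We shall show that $U\le n^{C\epsilon}$ is very likely.

This is enough. By duality, $\|\sum_ja_je^{i\zeta\cdot y_j}\|_{\ell^p(\Delta_0)}\le(nU)^{1/2}\|a\|_{\ell^2}$. A translation of $\zeta$ only changes the phases of the $a_j$. Integrating over translations in $[0,1]^m$, and using $mH/p=1/2$, we get (\ref{lambda}) for the given $n$ and $\kappa$. A union bound covers all $\kappa$ in an $n^{-3}$-net of the sphere. Replacing $\kappa$ by the nearest point of the net changes the sum in (\ref{lambda}) by at most $n^{-1}\sup|\phi|\,\|a\|_{\ell^2}$. The Borel--Cantelli lemma then concludes the proof.

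\textbf{Step 2} (separated frequencies). Expand $|\hat F|^2$ as a sum over pairs $(\zeta,\zeta')$. Equal or neighbouring lattice points contribute at most $C$. Subdivide $\Delta_0$ dyadically. The other pairs are partitioned into products $\Delta\times\Delta'$ of non-adjacent cubes of the same side $R$ whose parents are adjacent. Each cube has boundedly many partners. For each $R$ we have $\sum_\Delta\|F1_\Delta\|_{\ell^{p'}}^2\le1$, because $p'\le2$. Hence
\begin{equation}\label{whitney}
U\le C+C\log n\ \max_{\Delta,\Delta'}\ \sup_{F,G}|\mathcal S(F,G)|,\qquad\mathcal S(F,G)=\frac1n\sum_j\hat F(y_j)\overline{\hat G(y_j)},
\end{equation}
where $F$ and $G$ run over the unit balls of $\ell^{p'}(\Delta)$ and $\ell^{p'}(\Delta')$. On these balls the norm $\|F\|_\circ=R^{-1/(2H)}\sup|\hat F|$ is at most one, by H\"older's inequality.

\textbf{Step 3} (entropy). For $0<\delta\le1$, the unit ball of $\ell^{p'}(\Delta)$ has a $\delta$-net for $\|\cdot\|_\circ$ with at most $\exp(C\delta^{-2}\log n)$ elements. This bound is known \cite{Zh}; we recall a proof.

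Regard $\ell^p(\Delta)$ as a real Banach space. Evaluating $\hat F$ on a fine grid of the torus, we find a symmetric set $\mathcal X$ of at most $n^C$ unit vectors of $\ell^p(\Delta)$ with $\|F\|_\circ\le C\max_{x\in\mathcal X}F(x)$ for all $F$. Since $p\ge2$, the function $\Xi(z)=\frac12\|z\|_{\ell^p}^2$ satisfies
\[
\Xi(z+x)\le\Xi(z)+\Xi'(z)(x)+C_p\|x\|_{\ell^p}^2 .
\]
Given $F$ in the unit ball, start from $z=0$. As long as some $x\in\mathcal X$ has $(F-\Xi'(z))(x)>\delta$, replace $z$ by $z+\delta x/(2C_p)$. Each step lowers $\Xi(z)-F(z)\ge-\frac12$ by at least $\delta^2/(4C_p)$. The procedure thus stops after at most $C\delta^{-2}$ steps, and then $\|F-\Xi'(z)\|_\circ\le C\delta$. Counting the possible values of $z$ proves the bound.

Choose $k_1$ with $R^{1/H}\le2^{k_1}<2R^{1/H}$. Using nets inside the unit ball for $\delta=2^{-k}$, we can write
\[
F=\sum_{k=0}^{k_1}F_k+F',\qquad\|F_k\|_{\ell^{p'}}\le2,\qquad\|F_k\|_\circ\le3\cdot2^{-k},\qquad\|F'\|_\circ\le2^{-k_1},
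\]
where $F_k$ belongs to a deterministic family of at most $\exp(C4^k\log n)$ elements. Decompose $G$ in the same way. The remainders contribute at most $C$ to $\mathcal S(F,G)$. By symmetry, it suffices to estimate $\mathcal S(F_k,G_l)$ for $l\le k$.

\textbf{Step 4} (martingales). Put $d_j=\hat F_k(y_j)\overline{\hat G_l(y_j)}$ and $L=\lceil n^{1+\epsilon}R^{-1/H}\rceil$. Then
\begin{equation}\label{lag}
LR^{1/H}\le Cn^{1+\epsilon}.
\end{equation}
The indices $j<L$ therefore contribute at most $Cn^\epsilon$ to $\mathcal S(F_k,G_l)$. For $j\ge L$, $\zeta\in\Delta$ and $\zeta'\in\Delta'$, the second inequality in (\ref{index}) gives
\[
|E_{j-L}e^{i(\zeta-\zeta')\cdot y_j}|\le\exp\big(-cR^2(L/n)^{2H+H\epsilon}\big)\le\exp(-cn^{H\epsilon}).
\]
So $E_{j-L}d_j$ is smaller than any power of $1/n$.

Along each residue class modulo $L$, the variables $d_j-E_{j-L}d_j$ are martingale differences. Apply (\ref{bt}) to their real and imaginary parts, with $y$ a power of two in $[1,n^C]$ and $x=2^kn^\epsilon\sqrt y$. The resulting probability $2\exp(-4^kn^{2\epsilon}/2)$ allows a union bound over $y$, the classes, the cubes, $k$, $l$, $F_k$ and $G_l$. Summing over the classes by the Cauchy--Schwarz inequality, we find it very likely that, for all these choices,
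\begin{equation}\label{self}
|\mathcal S(F_k,G_l)|\le Cn^\epsilon+C2^kn^{\epsilon-1}L^{1/2}\Big(L+\sum_{j\ge L}\big(|d_j|^2+E_{j-L}|d_j|^2\big)\Big)^{1/2}.
\end{equation}

We have $|d_j|^2\le C4^{-k}R^{1/H}|\hat G_l(y_j)|^2$ and $\sum_j|\hat G_l(y_j)|^2\le4nU$. To treat the conditional expectations, put $\varpi(y)=R^m(1+R|y|)^{-m-1}$. Since the spectrum of $\hat G_l$ lies in a cube of side $R$,
\[
|\hat G_l(y)|^2\le C(|\hat G_l|^2*\varpi)(y)\le C(1+R|y-y_j|)^{m+1}(|\hat G_l|^2*\varpi)(y_j).
\]
By the first inequality in (\ref{index}), the conditional law of $y_j$ has standard deviation at most $n^{C\epsilon}/R$. It is also very likely that $|y_j-E_{j-L}y_j|\le n^{C\epsilon}/R$ for all $j$ and $R$. On this event, integration in $y$ against the conditional law gives
\[
\sum_{j\ge L}E_{j-L}|\hat G_l(y_j)|^2\le n^{C\epsilon}\sum_j(|\hat G_l|^2*\varpi)(y_j)\le Cn^{1+C\epsilon}U .
\]
The last inequality holds because a translation of $\hat G_l$ only changes the phases of $G_l$.

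Insert these bounds in (\ref{self}), and use (\ref{lag}) and $2^k\le2R^{1/H}$. The result is $|\mathcal S(F_k,G_l)|\le n^{C\epsilon}(1+U^{1/2})$. By (\ref{whitney}), it is very likely that $U\le n^{C\epsilon}(1+U^{1/2})$. Since $U$ is finite, this gives the bound required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} and Theorem \ref{main}(ii)]
Condition \ref{cond} involves neither $v$ nor $\alpha$. Theorem \ref{general} thus follows from Proposition \ref{restriction} and Theorem \ref{noblowup}. In Theorem \ref{main}(ii) there is nothing to prove if $m\le3$. If $m\ge4$, take for $\phi$ a typical sample of a matrix of independent fractional Brownian motions with $H=1/m$.
\end{proof}

\begin{remark}
The convergence in Theorem \ref{flow} is a Borel property of $(v,\phi\xi)$. This justifies the use of Fubini's theorem when the white noise theorem is deduced from Theorem \ref{general}. For deterministic $v$ the solution is adapted to the noise, because the flows $\Phi^N$ are.
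\end{remark}

\begin{remark}\label{indexone}
Let $g(t)=t^{-1/2}(4+\log(1/t))^{-2}$ and $Y_t=\int_0^tg(t-s)\,dW_s$, where $W$ is a real Brownian motion. Since $g$ decreases on $(0,1]$,
\[
E|Y_{t+h}-Y_t|^2\le2\int_0^hg^2\,ds\le(4+\log(1/h))^{-3}.
\]
By Dudley's criterion, $Y$ has a continuous version. Its primitive $\gamma$ has $C^1$ paths, and the conditional variance in (\ref{index}) is at least $\int_0^{t-s}(rg(r))^2dr$. Hence $\gamma$ has index $1$.
\end{remark}

\end{document}
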